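# Dynamics of Tethered Membranes beyond Perturbation Theory: Validity and Breakdown of the Zimm Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tethered manifolds of fractal dimension $d_f$ in a $d$-dimensional solvent are studied with the full fluctuating Oseen interaction, without preaveraging or perturbation theory. The renormalization group gives the dynamical exponent $z=d$ for $d<d_f+2$. For Gaussian manifolds we prove this when $d_f+1<d<d_f+2$. We show that it is false when $d<d_f$, where the monomer displacement is exactly that of the Rouse model. The same complete screening holds for the selfavoiding Edwards membrane in the limit of weak coupling. Closed membranes of size $R$ in $d=3$, with $2<d_f<3$, have a relaxation time of at least order $R^{6-d_f}\gg R^3$. This is unconditional for Gaussian membranes and follows from static scaling for selfavoiding ones.

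---

Tethered membranes extend polymers to internal dimension $D>1$. In solution, both move under the long-ranged flow that their monomers excite [1]. For the crumpled phase, Wiese [2] showed that the dynamical field theory is renormalizable and that $z=d$ to all orders in an expansion about $D=1$, $d=4$. The argument needs a fixed point with nonzero hydrodynamic coupling, whose existence is checked at one loop. It is then applied wherever this coupling is relevant, that is for $d<d_f+2$. Here we ask what the same Langevin equation gives when no expansion is made. (The flat phase is treated in [3,4].)

We state the results first. For a unit vector $e$, the exponent $z$ is defined by

$$M(t)=\big\langle[e\cdot(r_0(t)-r_0(0))]^2\big\rangle\sim t^{2/z},\tag{1}$$

where the internal size $L$ goes to infinity before $t$. A *Gaussian manifold* has elastic energy $\omega(q)\asymp|q|^{D+2\nu}$ per mode, with $0<\nu<1$ and $d_f=D/\nu$. Such manifolds are the usual variational models of swollen membranes [5]. We include the ordinary phantom membrane, with $D=2$, $\nu=0$ and $d_f=\infty$. All results hold at any strength of the hydrodynamic interaction.

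**(I)** For a Gaussian manifold with $d_f+1<d<d_f+2$, $t\ge2$ and $L$ large enough,

$$c\,t^{2/d}(\ln t)^{-C}\le M(t)\le C\,t^{2/d}.\tag{2}$$

Thus $z=d$. For $D=2$ this covers $2/3<\nu<1$ in $d=4$ and $1/2<\nu<2/3$ in $d=5$. It also covers swollen Gaussian chains in $d=3$.

**(II)** For a Gaussian manifold with $d<d_f$ and every $t>0$,

$$\lim_{L\to\infty}M(t)=M_R(t):=2\int_q\frac{1-e^{-t\omega(q)}}{\omega(q)}.\tag{3}$$

This is the Rouse result, including its amplitude, so $z=2+d_f$. For the selfavoiding Edwards membrane with $D=2$ and coupling $b$, (3) holds as $L\to\infty$ and $b\to0$ in any manner. There $M_R(t)\simeq(\ln t)/2\pi$ replaces $t^{2/d}$.

**(III)** For a closed Gaussian membrane in $d=3$ with $2<d_f<3$ and $R=L^\nu$, the enclosed volume $V$ has relaxation time

$$\tau_V\ge c\,R^{6-d_f}\gg R^3.\tag{4}$$

The same holds for closed selfavoiding ball-and-tether membranes under the static scaling assumption $\operatorname{Var}V\asymp R^6$, with $N\asymp R^{d_f}$ beads.

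For Gaussian manifolds the phase diagram is:

| Region | Scaling and renormalization group | This work |
|---|---|---|
| $d\ge d_f+2$ | $z=2+d_f$ | $z=2+d_f$ |
| $d_f+1<d<d_f+2$ | $z=d$ | $z=d$ |
| $d_f\le d\le d_f+1$ | $z=d$ | $d\le z\le2+d_f$, and (III) |
| $d<d_f$ | $z=d$ | $z=2+d_f$ |

We do not determine the limit $t\to\infty$ for a selfavoiding membrane at fixed $b$. The exponent also remains open in the third row, whose edge contains the ideal chain in $d=3$. Nothing here contradicts the expansion of [2] near $D=1$, $d=4$, a point on the line $d=d_f+2$.

The law $z=d$ goes back to Zimm and de Gennes [6]. It was extended to membranes and fractals by scaling, preaveraging and linearization [1,7,8]. Rouse dynamics of membranes is treated in [9]. Screening is familiar for solutions of many chains [10], and [2] cautions that it might matter for membranes. Result (II) shows that a single membrane generates it from the unscreened Oseen tensor. Our starting points are the variational bounds of Kirkwood, Rotne and Prager, and Fixman [11], and the variational formula for resolvents (see e.g. [12]). The new ingredients are a multiscale incompressible trial flow and a test function that cancels the force on the solvent.

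We now define the model. Beads $x\in(\mathbb Z/L\mathbb Z)^D$, $N=L^D$ in number, have positions $r_x\in\mathbb R^d$ with $d\ge3$. With $k_BT=1$,

$$H=H_0+bW,\qquad H_0=\tfrac12\sum_{x,y}\omega_{x-y}\,r_x\cdot r_y,\qquad W=\sum_{x,y}U(r_x-r_y).\tag{5}$$

The Fourier transform $\omega(q)$ is even, continuous and independent of $L$. Gaussian manifolds have $b=0$. The phantom membrane has $\omega=4-2\cos q_1-2\cos q_2$. The Edwards membrane has this $\omega$ and $b>0$. Its potential $U\ge0$ is smooth, even and supported in the unit ball, with $U(0)>0$.

The dynamics is the Itô equation $\dot r=-\mathcal D\,\partial H+\text{noise}$, with noise covariance $2\mathcal D$ and

$$\mathcal D_{xy}=\delta_{xy}+\eta\int_k\frac{\hat\chi(k)^2}{k^2}\,P_k\,e^{ik\cdot(r_x-r_y)},\qquad P_k=1-\frac{k\otimes k}{k^2}.\tag{6}$$

This is the mobility of [2], cut off by a smooth radial probability density $\chi$ supported in the unit ball. Since $\mathcal D$ is divergence free, the dynamics is reversible for $e^{-H}$, with Dirichlet form $\mathcal E(g)=\langle\partial g\cdot\mathcal D\,\partial g\rangle$. Constants $c,C$ never depend on $L$, $t$ or $b$.

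For forces $F_x$ we have $F\cdot\mathcal DF=\sum_x|F_x|^2+\Gamma(F)$, where

$$\Gamma(F)=\eta\int_k\frac{\hat\chi^2}{k^2}\Big|P_k\sum_xF_xe^{-ik\cdot r_x}\Big|^2=\eta\,\sup_u\frac{\big(\sum_xF_x\cdot\bar u(r_x)\big)^2}{\int|\nabla u|^2}.\tag{7}$$

The supremum runs over incompressible flows $u$, and $\bar u=\chi*u$. By the Cauchy–Schwarz inequality, every such flow bounds the friction of bead velocities $v_x$:

$$\Phi(v):=v\cdot\mathcal D^{-1}v\le\sum_x|v_x-\bar u(r_x)|^2+\eta^{-1}\int|\nabla u|^2.\tag{8}$$

To normalize $e^{-H}$ we tie bead $0$ to the origin by a spring, whose stiffness is sent to zero at fixed $L$ and $t$. The spring does not affect the distribution of shapes.

Let $\mu$ be the spectral measure of $f=e\cdot r_0$, so that $M(t)=2\int(1-e^{-\lambda t})\,d\mu(\lambda)$. Then

$$K(t):=\min_g\big\{\langle(f-g)^2\rangle+t\,\mathcal E(g)\big\}=\int\frac{\lambda t}{1+\lambda t}\,d\mu=\frac12\int_0^\infty M(st)e^{-s}ds,\tag{9}$$

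and $2K\le M\le4K$. Test functions $g$ thus bound $M$ from above.

For a bound from below, take $v_x=\varphi(x)e$ with $\varphi(0)=1$, and put $h=v\cdot\partial H$. Partial integration gives $1=\langle h(f-g)\rangle+\langle v\cdot\partial g\rangle$ for every $g$. Cauchy–Schwarz then yields

$$K(t)\ge\big[I(\varphi)+\langle\Phi(\varphi e)\rangle/t\big]^{-1},\qquad I(\varphi)=\langle h^2\rangle=\langle(v\cdot\partial)^2H\rangle.\tag{10}$$

For $b=0$, choosing $u=0$ in (8) and optimizing over $\varphi$ gives

$$K(t)\ge\frac1N\sum_q\frac{t}{1+t\omega(q)}\;\longrightarrow\;K_R(t):=\int_q\frac{t}{1+t\omega(q)}.\tag{11}$$

For $\nu>0$ we have $K_R\asymp t^{2/(2+d_f)}$, so $z\le2+d_f$.

We need a few Gaussian facts. The variance $\sigma(x)^2$ of $e\cdot(r_x-r_0)$ is of order $|x|^{2\nu}$, or $\ln(1+|x|)$ for the phantom membrane. There is a profile $0\le\varphi_n\le1$, supported in $|x|<n$, with $\varphi_n(0)=1$ and $I(\varphi_n)\le C/\sigma(n)^2$. For $\nu>0$ it is a smooth function of $x/n$; for the phantom membrane it is linear in $\ln(1+|x|)$.

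The associated variable $h$ has unit covariance with $e\cdot(r_0-r_y)$ for $|y|\ge n$, and is independent of all differences among these $r_y$. Hence *given the relative positions of any beads at internal distance at least $n$ from $x$, the variance of $r_x$ relative to them is at least $c\,\sigma(n)^2$*. This property is known as local nondeterminism [13].

The upper bound in (2) is a Kirkwood estimate. Let $R=n^\nu$, and let $g$ be the average of $e\cdot r_x$ over $|x|\le n$. Since $|\mathcal D_{xy}|\le C(1+|r_x-r_y|)^{2-d}$,

$$\langle(f-g)^2\rangle\le CR^2,\qquad\mathcal E(g)\le Cn^{-D}\sum_{|x|\le2n}(1+|x|)^{-\nu(d-2)}.\tag{12}$$

The last expression is of order $R^{2-z_0}$, where $z_0=\min(d,2+d_f)$, with an extra factor $\ln R$ if $d=d_f+2$. Taking $R\asymp t^{1/z_0}$ proves $z\ge z_0$. With (11), this gives the first row of the table and the bounds in the third.

We turn to the lower bound in (I). Put $\Lambda=C_0\ln R$, and write $\preceq$ for an inequality that holds up to a fixed power of $\Lambda$. We will show that, for $\varphi=\varphi_n$,

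$$\langle\Phi(\varphi e)\rangle\preceq R^{d-2}.\tag{13}$$

Inserting this into (10) with $R\asymp t^{1/d}$ gives (2). The task is to find a cheap incompressible flow that carries one patch of the manifold while the rest, which may pass through that patch, stays at rest.

Place the origin at $r_0$, and let $B$ be the ball of radius $R^2$ around it. Call a configuration *regular* if:

- (a) all beads in $B$ have $|x|\le n^A$;
- (b) $|r_x-r_y|\le\Lambda|x-y|^\nu$ for all $|x|,|y|\le2n^A$;
- (c) every ball of radius $a\ge1$ inside $B$ holds at most $C\Lambda a^{d_f}$ beads.

For large $A$ and $C_0$, irregular configurations have probability $O(n^{-D})$. Indeed, (a) fails with probability at most $C\sum_{|x|>n^A}(R^2/|x|^\nu)^d$, and $\nu d>D$. Property (b) follows from Gaussian tails.

For (c), condition on one bead after another and use local nondeterminism. The $k$-th moment of the number of beads in a fixed ball is then at most

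$$\prod_{j=1}^k\Big(j\sum_x\min\{1,Ca^d|x|^{-\nu d}\}\Big)\le k!\,(Ca^{d_f})^k.$$

This gives an exponential tail, and only polynomially many balls need be checked. Since $\Phi(\varphi e)\le\sum\varphi^2\le Cn^D$ always, irregular configurations contribute $O(1)$ to (13). From now on the configuration is regular.

Let $Q_*$ be a cube centred at the origin whose central half contains all beads with $|x|\le n$. Its side $\ell_*\asymp\Lambda R$ is a power of 2. For $1\le a\le\ell\le C\ell_*$, the beads within distance $C\ell$ of any point of $Q_*$ can be covered by

$$\preceq(\ell/a)^{d_f}\quad\text{balls of radius }a.\tag{14}$$

To see this, pick a maximal $a$-separated set of such beads. By (a) and (b), each has at least $ca^{d_f}$ beads within distance $\Lambda a$, and each bead is counted $\preceq1$ times. Now apply (c) with radius $C\Lambda\ell$.

The first step is to construct a compressible flow $we$ by Whitney's extension method [14]. Tile space with dyadic cubes $Q$ of side $a_Q\asymp1+\operatorname{dist}(Q,\text{beads})$. Let $\theta_Q$ be an associated smooth partition of unity, and let $x_Q$ be a bead nearest to $Q$. Set

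$$w=\zeta\sum_Q\varphi(x_Q)\,\theta_Q.$$

Here $\zeta$ is a cutoff on scale $\ell_*$, supported in $Q_*$ and equal to 1 within unit distance of its central half.

Let $o_Q$ be the oscillation of $\varphi$ among the beads within distance $Ca_Q$ of $Q$. On $Q$ we have $|\nabla w|\le Co_Q/a_Q+C/\ell_*$. For a bead in $Q$ we have $a_Q\asymp1$ and $|\bar w(r_x)-\varphi(x)|\le o_Q$. Using (c),

$$\int|\nabla w|^2+\sum_x|\bar w(r_x)-\varphi(x)|^2\preceq R^{d-2}+\sum_Qa_Q^{d-2}o_Q^2,\tag{15}$$

where only cubes within unit distance of $Q_*$ are counted. Cubes with $a_Q>R$ number $\preceq1$ and contribute $\preceq R^{d-2}$.

For a side $a\le R$, put $s=\lceil a^{1/\nu}\rceil$ and $J=n/s$. If $o_Q\ne0$, it is attained by two beads, one of which lies in the support of $\varphi$. Round their labels to points $x,y$ of the sublattice $s\mathbb Z^D$, and write $y-x=sj$. Then

$$|x|\le Cn,\qquad|r_x-r_y|\le C\Lambda a,\qquad o_Q\le C\min\{1,(1+|j|)/J\}.$$

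Each pair serves $\preceq1$ cubes of side $a$. A given pair is this close with probability $\preceq(1+|j|)^{-\nu d}$. Since $D<\nu d<D+2$, the average over regular configurations satisfies

$$\Big\langle\sum_{a_Q=a}o_Q^2\Big\rangle\preceq J^D\sum_{j\in\mathbb Z^D}\frac{\min\{1,(1+|j|)/J\}^2}{(1+|j|)^{\nu d}}\le C\Big(\frac Ra\Big)^{2d_f-d}.\tag{16}$$

Scale $a$ therefore contributes $\preceq R^{d-2}(a/R)^{2(d-1-d_f)}$ to the average of (15). For $d>d_f+1$ the sum over scales is $\preceq R^{d-2}$. Physically, (16) measures friction between strands in contact, as considered by de Gennes [15].

The second step restores incompressibility. The function $\varrho=e\cdot\nabla w$ is supported in $Q_*$ and has zero integral. We construct a compactly supported field $\mathbf j$ with

$$\nabla\cdot\mathbf j=\varrho,\qquad\int|\nabla\mathbf j|^2+\sum_x|\bar{\mathbf j}(r_x)|^2\preceq\int\varrho^2.\tag{17}$$

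Then $u=we-\mathbf j$ in (8) proves (13). The idea, borrowed from the divergence equation on irregular domains [16], is to route the excess volume through a hierarchy of holes.

Consider now all dyadic subcubes $Q$ of $Q_*$, and let $\ell$ be the side of $Q$. By (14), the part of $Q$ within distance $4\delta\ell$ of a bead has volume $\preceq\ell^d\delta^{d-d_f}$. If $\delta$ is a sufficiently negative power of $\Lambda$, the central half of $Q$ therefore contains a point $c_Q$ at distance at least $4\delta\ell$ from every bead.

Let $Q'$ be the parent of $Q$. Project the $4\delta'\ell$-neighbourhood of the beads in $Q'$ along the segment from $c_Q$ to $c_{Q'}$. By (14) the shadow has area $\preceq\ell^{d-1}\delta'^{\,d-1-d_f}$. Because $d>d_f+1$, we can choose $\delta'\le\delta$, again a power of $\Lambda$, so that the shadow cannot cover a disc of radius $\delta\ell$. Some translate of the segment, by at most $\delta\ell$, then misses the neighbourhood.

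Hence $c_Q$ and $c_{Q'}$ are joined by a path of length $O(\ell)$ that stays at distance $3\delta'\ell$ from all beads. We use this for all $\ell\ge\ell_0$, where $\ell_0$ is the first power of 2 above $1/\delta'$.

Let $\psi_Q$ be a smooth bump of unit mass and radius $\delta'\ell$, centred at $c_Q$. Move it along the path while dilating it into $\psi_{Q'}$. The time-integrated current $\mathbf j_Q$ is supported in $Q'$ and vanishes within unit distance of every bead. It obeys

$$\nabla\cdot\mathbf j_Q=\psi_Q-\psi_{Q'},\qquad\int|\nabla\mathbf j_Q|^2\preceq\ell^{-d}.$$

With $m_Q=\int_Q\varrho$ and $m_{Q_*}=0$, we have the telescoping identity

$$\varrho=\sum_{\ell=\ell_0}(\varrho1_Q-m_Q\psi_Q)+\sum_{\ell_0\le\ell<\ell_*}m_Q(\psi_Q-\psi_{Q'}).\tag{18}$$

The second sum is the divergence of $\sum m_Q\mathbf j_Q$, which does not move the beads. We have $m_Q^2\le\ell^d\int_Q\varrho^2$, the supports at one level have bounded overlap, and there are $O(\ln R)$ levels. So this field satisfies the bound in (17).

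For the first sum we use Bogovskii's theorem [16]: a function of zero mean on a cube is the divergence of a field vanishing on its boundary, whose gradient has $L^2$ norm at most $C$ times that of the function. The resulting field has $\int|\nabla\mathbf j|^2\preceq\int\varrho^2$. By (c) and Poincaré's inequality, it also has

$$\sum_x|\bar{\mathbf j}(r_x)|^2\preceq\int|\mathbf j|^2\le C\ell_0^2\int|\nabla\mathbf j|^2.$$

Since $\ell_0\preceq1$, this proves (17), and with it (I).

We now prove (II). For $d<d_f$, distant parts of the manifold return to the neighbourhood of any bead infinitely often. Their bonds can carry a stress that cancels the force exerted by that bead on the solvent.

Precisely, we claim that for every $\epsilon>0$ there is a smooth function $\xi$ of finitely many position differences such that, in the infinite manifold,

$$\langle\xi^2\rangle+\langle|\partial\xi|^2\rangle+\big\langle\Gamma(\partial(f+\xi))\big\rangle\le\epsilon.\tag{19}$$

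Let $X_y=r_y-r_0$. Let $\beta_y=r_{y+\hat1}-r_y$ be a bond, of variance $\sigma_1^2$ per component, and let $Y_m=\{m,\dots,2m\}^D$. On $Y_m$, $\sigma(y)$ is comparable to a single value $\sigma_m$. For a continuous function $G(X,\beta)$, bounded by $(1+|\beta|)^2$ times a rapidly decreasing function of $X$, define

$$Z_m[G]=\frac1{|Y_m|}\sum_{y\in Y_m}\big(2\pi\sigma(y)^2\big)^{d/2}G(X_y,\beta_y).\tag{20}$$

*The sequence $Z_m[G]$ is bounded in $L^2$ and converges weakly to the constant $\overline G=\int d^dX\,\langle G(X,\beta)\rangle_\beta$.*

For boundedness, take $y\ne y'$ in $Y_m$. By local nondeterminism, the joint density of $X_y,X_{y'}$ is at most $C\sigma_m^{-d}\sigma(y-y')^{-d}$, and their covariance matrix is bounded below. Given $X_y$ and $X_{y'}$, the two bonds therefore have bounded variance and mean $O(|X_y|+|X_{y'}|)$. Including the diagonal terms,

$$\langle|Z_m|^2\rangle\le\frac{C\sigma_m^d}{|Y_m|}\sum_{|x|\le Cm}(1+\sigma(x))^{-d}\le C.$$

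The last step uses $\nu d<D$.

For convergence, note that a fixed position difference has vanishing covariance with $X_y/\sigma(y)$ as $|y|\to\infty$. In the Fourier integral for this covariance, a small neighbourhood of $q=0$ contributes little by Cauchy–Schwarz, and the remainder is $O(1/\sigma(y))$. By translation invariance, the covariance of $\beta_y$ with $X_y/\sigma(y)$ also vanishes. That of $\beta_y$ with a fixed difference vanishes by the Riemann–Lebesgue lemma.

Thus, for a bounded continuous function $O$ of finitely many differences,

$$\big(2\pi\sigma(y)^2\big)^{d/2}\langle O\,G(X_y,\beta_y)\rangle=\int d^dX\,e^{-X^2/2\sigma(y)^2}\langle O\,G\mid X_y=X\rangle\to\langle O\rangle\,\overline G.$$

Such $O$ are dense in $L^2$, which proves weak convergence.

Take now $\xi_m=Z_m[\Psi]$ with $\Psi=\beta\cdot S(X)\beta$, where $S$ is a symmetric traceless tensor field of Schwartz class. Since $S$ is traceless, $\xi_m$ and $\partial_0\xi_m=-Z_m[\nabla_X\Psi]$ tend weakly to zero. The remaining components of $\partial\xi_m$ have total mean square at most $C\sigma_m^d/|Y_m|\to0$.

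The force density entering (7) is $\sum_xe^{-ik\cdot X_x}\partial_x\xi_m=Z_m[G_k]$, where

$$G_k=e^{-ik\cdot X}\big[2S\beta\,(e^{-ik\cdot\beta}-1)+\nabla_X\Psi\big]-\nabla_X\Psi,\qquad\overline{G_k}=-2i\sigma_1^2e^{-\sigma_1^2k^2/2}\,\hat S(k)k.\tag{21}$$

The bounds on $G_k$ are uniform in $k$. Let $0\le\theta(k)\le1$ be a smooth radial function supported in an annulus, and choose

$$\hat S(k)=\theta(k)\,e^{\sigma_1^2k^2/2}\;\frac{k\otimes P_ke+P_ke\otimes k}{2i\sigma_1^2k^2}.\tag{22}$$

This defines a real, symmetric, traceless Schwartz field, and $\overline{G_k}=-\theta P_ke$.

The triple consisting of $\xi_m$, its gradient and its transverse force density is bounded in the Hilbert norm underlying (19). It converges weakly to $(0,0,-\theta P_ke)$. By Mazur's lemma, suitable finite convex combinations converge in norm. Along them, the left side of (19) tends to

$$\eta\int_k\hat\chi^2k^{-2}(1-\theta)^2|P_ke|^2.$$

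This is arbitrarily small when $\theta=1$ on a large annulus, so (19) holds.

Let $\xi^{(x)}$ be the translate of $\xi$ to bead $x$. For a finitely supported $\psi$ with $\sum\psi=1$, insert

$$g=\sum_x\psi(x)\big(e\cdot r_x+\xi^{(x)}\big)$$

into (9). Only finitely many beads occur, so the averages converge as $L\to\infty$. Letting $\epsilon\to0$ gives

$$\limsup_{L\to\infty}K(t)\le\int_q\Big(\frac{|1-\hat\psi|^2}{\omega}+t|\hat\psi|^2\Big).$$

The integrand is minimized by $\hat\psi=1/(1+t\omega)$, which gives $K_R(t)$. This minimizer can be approximated first by smooth functions equal to 1 near $q=0$, and then in $C^1$ by trigonometric polynomials.

Together with (11), we obtain $K(t)\to K_R(t)$ for all $t$. By (9), this is convergence of the Laplace transforms of the increasing functions $M$. The continuity theorem for Laplace transforms gives (3).

We next include selfavoidance. Let $\mathcal S$ be the relative entropy of the Edwards distribution of shapes with respect to the phantom one. For any fixed displacement field $\mathbf m_x$, the Gibbs variational principle gives

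$$\mathcal S+b\langle W\rangle=-\ln\langle e^{-bW}\rangle_0\le H_0(\mathbf m)+b\langle W(r+\mathbf m)\rangle_0.$$

Choose the folded sheet $\mathbf m_x=s(|x_1|,|x_2|,0,\dots)$, with $s\le1$ and $|x_i|$ measured on the circle. Then $H_0(\mathbf m)\le s^2N$.

A centred isotropic Gaussian vector of any variance falls into a unit ball at distance $a$ with probability at most $C(1+a)^{-d}$. Since $d\ge3$, this gives $\langle W(r+\mathbf m)\rangle_0\le CN/s^2$. With $s=b^{1/4}$,

$$\mathcal S+b\langle W\rangle\le CN\sqrt b\qquad\text{uniformly in }L.\tag{23}$$

Talagrand's inequality [17] states that a distribution with relative entropy $\mathcal S$ can be coupled to the Gaussian $e^{-H_0}$ so that $\langle H_0(r-r')\rangle\le\mathcal S$. Average this coupling over lattice translations. Each bond of the Edwards membrane then differs from its phantom partner by $O(\sqrt b)$ in mean square.

Cut off $\xi$ smoothly at large arguments, which changes (19) arbitrarily little. The quantity averaged in (9) is now a continuous function of finitely many bonds, with at most quadratic growth. Its average therefore tends to the phantom value, and $\limsup K\le K_R$ as $b\to0$ and $L\to\infty$.

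Conversely, selfavoidance adds at most $Cb\langle n_0\rangle\sum\varphi^2$ to $I(\varphi)$, where $n_0$ counts the beads within unit distance of bead 0. Dividing space into small cubes shows that the number of pairs within unit distance is at most $CW$. So $b\langle n_0\rangle\le C\sqrt b$ by (23), and (10) gives

$$K(t)\ge\frac1N\sum_q\big(1/t+\omega(q)+C\sqrt b\big)^{-1}.$$

Again $K\to K_R$, which completes the proof of (II).

It remains to prove (III). Let the beads be the vertices of a closed oriented triangulated surface in $d=3$ with bounded coordination number. The Hamiltonian may be any translation-invariant one. Summing over oriented triangles $T$, the enclosed signed volume is

$$V=\tfrac16\sum_T\det(r_{T,1},r_{T,2},r_{T,3}).$$

An incompressible solvent conserves the volume of an impermeable vesicle [18]. We need a quantitative version for the permeable membrane (6). Let $s_T$ be the diameter of $T$, and $n_T$ the number of triangles within distance 2 of $T$, including $T$ itself. We claim that

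$$\mathcal E(V)\le C\sum_T\big\langle(1+s_T)^6n_T\big\rangle.\tag{24}$$

The local part is $\sum_x|\partial_xV|^2\le C\sum_Ts_T^4$.

For the hydrodynamic part, let $u$ be incompressible. Then $\sum_x\partial_xV\cdot\bar u(r_x)$ is the flux through the surface of the piecewise linear interpolation of $\bar u$. The flux of $\bar u$ itself vanishes. On $T$ the two fields differ by at most

$$s_T\sup_T|\nabla\bar u|\le Cs_T\Big(\int_{T^+}|\nabla u|^2\Big)^{1/2},$$

where $T^+$ is the unit neighbourhood of $T$. All triangles whose neighbourhoods contain a given point are within distance 2 of each other, so $\sum_Tn_T^{-1}1_{T^+}\le1$. By Cauchy–Schwarz,

$$\Big(\sum_x\partial_xV\cdot\bar u(r_x)\Big)^2\le C\Big(\sum_Ts_T^6n_T\Big)\int|\nabla u|^2.$$

With (7), this proves (24).

By Jensen's inequality for the spectral measure, the normalized autocorrelation of $V$ is at least $\exp(-t\,\mathcal E(V)/\operatorname{Var}V)$. Its time integral $\tau_V$, and hence also the longest relaxation time, obeys

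$$\tau_V\ge\operatorname{Var}V/\mathcal E(V).\tag{25}$$

In the ball-and-tether model [1], the tethers bound $s_T$ and the hard cores bound $n_T$. So $\mathcal E(V)\le CN$ without any assumption, and static scaling turns (25) into (4).

For the Gaussian torus with $2/3<\nu<1$, split each plaquette into two triangles. Both static estimates can now be proved. Suppose that two triangles at internal distance $j$ come within distance 2, and fix a small $\gamma>0$. Either one of them has diameter above $j^\gamma$, or two given vertices are within $2+2j^\gamma$. The contribution of the pair to (24) is thus at most

$$Cj^{9\gamma-3\nu}+Ce^{-cj^{2\gamma}}.$$

This is summable over $\mathbb Z^2$ because $3\nu>2$, so $\mathcal E(V)\le CN$.

Moreover, $V$ is trilinear in the independent Fourier amplitudes of the three components of $r$, and distinct monomials are orthogonal. With $\alpha_i=2\pi x_i/L$, consider the modes $\cos(\alpha_1+\alpha_2)$, $\cos\alpha_1$ and $\cos\alpha_2$ of the three components. Each amplitude has standard deviation of order $R$. As $L\to\infty$, the coefficient of their product tends to

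$$\iint\cos(\alpha_1+\alpha_2)\sin\alpha_1\sin\alpha_2\,d\alpha_1d\alpha_2=-\pi^2.$$

Hence $\operatorname{Var}V\ge cR^6$. Since $N=R^{d_f}$, this proves (4).

The same membrane diffuses over its own size in a time of order $R^3$ or less. This is the rigid-body bound [11], obtained from (10) with $\varphi=1$ and a flow equal to $e$ on a ball containing the membrane. A closed crumpled membrane thus has two widely separated global time scales. Its local mobility, although irrelevant by power counting, controls the volume mode.

To conclude, relevance of the hydrodynamic coupling does not by itself imply $z=d$. For Gaussian manifolds the Zimm exponent is exact when $d_f+1<d<d_f+2$, while screening restores Rouse dynamics exactly when $d<d_f$. This screening persists for selfavoiding membranes over a time interval that diverges as $b\to0$. For closed membranes in three dimensions with $2<d_f<3$, incompressibility forces a relaxation exponent of at least $6-d_f$, so that a single exponent $z=3$ cannot describe their dynamics.
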